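# Volume relaxation enforces the breakdown of material-time scaling in coherent scattering from glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent experiment on a metallic glass found that the average structure ages according to a material time, while X-ray speckle correlations violate the triangular relation that such a time requires. We show that volume relaxation itself produces such a violation. Mass conservation sets a lower bound on speckle decorrelation during aging. For arbitrary microscopic dynamics that equilibrates, the triangular relation then fails at almost every instrumental resolution. If the dynamics in the frame of the deforming sample obeys a material time exactly, and the deformation follows the Tool–Narayanaswamy–Moynihan model, the relation fails for every nonzero temperature jump and in every time window. We determine the sign of the violation, bound it from both sides, and prove that it decreases monotonically with age. The material time can still be recovered from the measured correlations as a shortest-path length, which leads to a necessary and sufficient test that allows for deformation. The work is theoretical. Our estimates indicate that the unavoidable effect is measurable in the existing experiment, but is too small on its own to account for the tenfold acceleration reported there.

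---

A glass held below its glass transition slowly approaches the supercooled liquid, and its volume changes as it does so. This physical aging is commonly described by a material time $\xi(t)$, a clock whose rate depends on the current state of the glass. The Tool–Narayanaswamy–Moynihan (TNM) model is built on this idea [1,2].

The same clock may also govern fluctuations. A two-time correlation $C_{12}=C(t_1,t_2)$ then depends only on $\xi(t_2)-\xi(t_1)$, and any three times $t_1<t_2<t_3$ satisfy the triangular relation [3,4]

$$C_{13}=F(C_{12},C_{23}) \tag{1}$$

with an age-independent function $F$. Equation (1) has been confirmed by light scattering from molecular glasses [4] and examined in simulations [5].

Böhmer *et al.* [6] recently tested Eq. (1) on the metallic glass Vit4 by X-ray photon correlation spectroscopy (XPCS). After temperature jumps from equilibrium, the position $q_{\rm FSDP}$ of the first sharp diffraction peak followed the TNM model. The speckle correlations, however, violated Eq. (1). They were compressed for both signs of the jump and regained their stretched shape as $q_{\rm FSDP}$ equilibrated. The authors concluded that the microscopic dynamics has no material time, and suggested an additional stress-mediated process. Such processes are the usual explanation of compressed relaxation in metallic glasses [7–9] and have been modeled by elastic and viscoelastic fields of local events [10,11].

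It is also known that macroscopic motion decorrelates speckles. Velocity gradients do so in flowing liquids [12], affine and non-affine contributions can be separated in sheared solids [13], and strain shifts X-ray speckles [14]. Convection can produce compressed decays [15]. These studies did not address Eq. (1), for which the issue is central because volume change is part of aging. It has therefore been unclear whether the violation is peculiar to metallic glasses, what determines its sign and size, and how a microscopic material time can be tested in a sample that deforms.

Here we answer these questions for the part of the violation caused by homogeneous deformation. We prove that a violation is a generic consequence of volume relaxation in any glass, and that it occurs even when the microscopic material time is exact. We then derive the criterion that replaces Eq. (1). The dephasing mechanism is that of Refs. [12–14]. Results 1–4 below are, to our knowledge, new.

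## Results

We write the measured intensity correlation as

$$g_2(t_1,t_2)-1=A\,e^{-H(t_1,t_2)},$$

where the contrast $A$ includes the vibrational plateau, so that $H(t,t)=0$. In equilibrium, $H=\Phi(\gamma\,[t_2-t_1])$ with a constant rate $\gamma$. We take $\Phi$ to be continuous, concave, strictly increasing and unbounded, with $\Phi(0)=0$. This covers any mixture of decaying exponentials. For Vit4, $\Phi(\xi)=2\xi^\beta$ with $\beta=0.65$ [6].

During aging, the illuminated volume undergoes a small homogeneous deformation $\mathbf 1+\mathsf D(t)$, which may include a rotation. We assume that $\mathsf D$ is locally Lipschitz for $t>0$ and converges at long times. Mass conservation fixes its trace:

$$\varepsilon\equiv\tfrac13\operatorname{tr}\mathsf D=\tfrac13\ln[\rho(0)/\rho(t)].$$

To the extent that $\rho\propto q_{\rm FSDP}^3$, the strain $\varepsilon$ is measured by diffraction. We call all atomic motion relative to this deformation the *co-moving dynamics*.

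Under the statistical assumptions of the Siegert relation, the two contributions add (see Materials and Methods):

$$H=H_0+w,\qquad w=\boldsymbol\delta^{T}\Sigma^{-1}\boldsymbol\delta,\qquad \boldsymbol\delta=[\mathsf D(t_2)-\mathsf D(t_1)]^T\mathbf q . \tag{2}$$

Here $H_0=-\ln|f|^2\ge0$ is given by the co-moving intermediate scattering function $f$. The positive definite matrix $\Sigma$ describes the instrumental resolution, including beam size, sample thickness, pixel size and bandwidth. We model this resolution as Gaussian and indicate where that is inessential.

We first ask whether a glass can change its volume without dephasing the speckles. Let $z$ be the beam axis, and write a scattering vector as $\mathbf q=q_\perp\mathbf e+q_z\hat{\mathbf z}$, where the unit vector $\mathbf e\perp\hat{\mathbf z}$ sets the azimuth. Define $\mathbf n=2\mathbf e/q_\perp+\hat{\mathbf z}/q_z$.

**Result 1 (minimum decorrelation).** *For any co-moving dynamics, any homogeneous deformation and any pair of times,*

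$$H(t_1,t_2)\ \ge\ w\ \ge\ \left[\frac{\varepsilon(t_2)-\varepsilon(t_1)}{\varepsilon_c}\right]^2,\qquad \varepsilon_c^2=\tfrac19\,\mathbf n^T\Sigma\,\mathbf n, \tag{3}$$

*at one or more of any three azimuths spaced by $120^\circ$. If the deformation is symmetric about the beam axis, Eq. (3) holds at every azimuth, and $\varepsilon_c$ cannot be reduced.*

For the geometry of Ref. [6] we estimate $\varepsilon_c\approx1.3\times10^{-4}$. This is comparable to the strain expected from a jump of 10–15 K.

One might expect that suitable microscopic dynamics could compensate for $w$ and preserve Eq. (1). This can happen only by coincidence with the instrument.

**Result 2 (arbitrary dynamics).** *Let $H_0$ be any finite, continuous function with $H_0(t,t+s)\to\Phi(\gamma s)$ as $t\to\infty$. Suppose that $\boldsymbol\delta\ne0$ for some pair of times. Then Eq. (1), with continuous $F$, fails for almost every resolution matrix $\Sigma$. If it holds for one $\Sigma$, it fails for every $\Sigma'$ for which $\Sigma'-\Sigma$ is positive or negative definite.*

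By Result 1, any change of volume guarantees $\boldsymbol\delta\neq0$ at one of the three azimuths. A violation is therefore the generic outcome of a coherent scattering experiment on an aging glass, whatever its chemistry.

To obtain its sign and size, we consider the case most favorable to the material-time concept. The co-moving dynamics obeys it exactly, and the volume relaxes on the same clock:

$$H_0=\Phi(\xi_2-\xi_1),\qquad \varepsilon(t)-\varepsilon(\infty)=-\alpha\,\Delta T\;r(\xi). \tag{4}$$

Here $\xi_i=\xi(t_i)$, the clock is continuous and increases strictly from 0 to infinity, and $\alpha$ is the relaxing part of the linear expansivity. For an ideal jump, the TNM model gives $r=M$, with $M(\xi)=\exp[-(\xi/\xi_0)^\beta]$. For a monotone temperature ramp of finite duration, $r$ is an average of shifted copies of $M$. In both cases $r$ is strictly convex and decreases to zero.

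We further take the deformation to keep its shape, $\mathsf D=\varepsilon\mathsf G$ with constant $\mathsf G$. A free ribbon has $\mathsf G=\mathbf 1$, and a ribbon clamped in its plane has $\mathsf G=3\hat{\mathbf z}\hat{\mathbf z}^T$. Equation (2) becomes

$$H(t_1,t_2)=\Phi(\xi_2-\xi_1)+\kappa^2\,[r(\xi_1)-r(\xi_2)]^2, \tag{5}$$

$$\kappa=\frac{|\alpha\,\Delta T|}{\varepsilon_*},\qquad \varepsilon_*^{-2}=(\mathsf G^T\mathbf q)^T\Sigma^{-1}(\mathsf G^T\mathbf q).$$

These hypotheses are easy to realize in a model. One runs any equilibrium dynamics with relaxation function $\Phi$ on the TNM clock and dilates the coordinates by $1+\varepsilon(t)$. The peak position then obeys the TNM model by construction.

For a triplet of times, define

$$u=\kappa[r(\xi_1)-r(\xi_2)],\qquad v=\kappa[r(\xi_2)-r(\xi_3)].$$

Let $C_{ij}=g_2(t_i,t_j)$, and let $C_{13}^{\rm eq}$ be the value that the equilibrium triangular relation assigns to the measured $C_{12}$ and $C_{23}$.

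**Result 3 (sign, size and age dependence).** *Under Eq. (5), for every $\kappa>0$ and every triplet,*

$$e^{-(u+v)^2}\ \le\ \frac{C_{13}-1}{C_{13}^{\rm eq}-1}\ \le\ e^{-2uv}\ <\ 1 . \tag{6}$$

*At fixed $C_{12}$ and $C_{23}$, the correlation $C_{13}$ increases strictly with the age $t_1$ and tends to $C_{13}^{\rm eq}$. Hence no function $F$ satisfies Eq. (1) in any time window, however short or late.*

This is the protocol of Fig. 2 in Ref. [6], which follows $C_{13}$ with age at fixed $C_{12}$ and $C_{23}$. Result 3 shows that a systematic age dependence appears for arbitrarily small jumps, with the same sign for heating and cooling. The strict age dependence also holds for non-Gaussian resolution if the jump is small enough.

Equation (5) also determines the shape of the decay. When the clock rate and strain rate vary little across a lag $s$, it reduces to

$$H=2(s/\tau_\alpha)^\beta+2(s/\tau_d)^2,\qquad \tau_\alpha=1/\dot\xi,\qquad \tau_d=\sqrt2\,\varepsilon_*/|\dot\varepsilon| . \tag{7}$$

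A product of a stretched and a compressed exponential has been used before as a fit function [8]. Here its second time scale is fixed by the strain rate. Define the decay time $\tau$ by $H=2$, and the local exponent by $\beta_{\rm eff}=d\ln H/d\ln s$ at that point. Differentiating Eq. (7) gives

$$\beta_{\rm eff}=2-(2-\beta)\,(\tau/\tau_\alpha)^\beta , \tag{8}$$

which contains no instrumental parameter. For $\beta=0.65$, the decay is compressed when $\tau<0.63\,\tau_\alpha$.

The stretched term always dominates at the shortest lags. At any fixed $t_1>0$, Eq. (5) gives $\tau\to0$ and $\beta_{\rm eff}\to2$ as $\kappa\to\infty$. For large $\kappa$, the decay after an up-jump is therefore faster than in the final equilibrium state. Finally, for all lags,

$$0\le H-\Phi(\xi_2-\xi_1)\le\left[\frac{\varepsilon(t_1)-\varepsilon(\infty)}{\varepsilon_*}\right]^2 , \tag{9}$$

so the excess decorrelation disappears as the structure equilibrates. For sufficiently large $\kappa$, one model with an exact material time thus shows all of these features reported in Ref. [6].

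Table I estimates $\kappa$ for that experiment.

**Table I.** Decorrelation strain and amplitude $\kappa$ for a flat ribbon, with an illustrative $\alpha=10^{-5}\,\mathrm K^{-1}$. The instrumental inputs are listed in Materials and Methods.

| Deformation | $\varepsilon_*$ | $\kappa$ at 4 K | $\kappa$ at 15 K |
|---|---|---|---|
| Least sensitive case, Eq. (3) | $1.3\times10^{-4}$ | 0.3 | 1.2 |
| Free dilation | $1.2\times10^{-4}$ | 0.3 | 1.2 |
| Clamped in plane | $2.9\times10^{-5}$ | 1.4 | 5.2 |

As an example, take an ideal jump and $(\xi_1,\xi_2,\xi_3)=(0,0.3,0.6)$. We use $\xi_0=5.1$, which is the value 3.75 of Ref. [6] converted from mean to Kohlrausch relaxation times. Then $u=0.147\kappa$ and $v=0.074\kappa$. By Eq. (6), $C_{13}-1$ falls below its equilibrium value by 3–7% for $\kappa=1.2$, and by 44–73% for $\kappa=5.2$.

A tenfold acceleration relative to the material clock requires more. It means that $H$ reaches 2 within $\xi_2-\xi_1=0.1$. Convexity gives $r(\xi_1)-r(\xi_1+0.1)\le1-M(0.1)$, with equality at the start of an ideal jump. The condition is therefore

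$$\kappa\ \ge\ \frac{(2-2\times0.1^{\beta})^{1/2}}{1-M(0.1)}\approx17 . \tag{10}$$

A flat ribbon does not reach this value in our estimates. It would be reached if the relaxing ribbon also turned by about 0.23 mrad over the run, since a rotation of 14 μrad gives $w=1$.

A test of the microscopic material time should thus allow for an unknown deformation. Convert each measured correlation into an apparent material interval $\Phi^{-1}(H)$, and define

$$\ell(t,t')=\inf_{t=t_0<\dots<t_N=t'}\ \sum_{i=0}^{N-1}\Phi^{-1}\big[H(t_i,t_{i+1})\big],\qquad Y=H-\Phi(\ell). \tag{11}$$

Both quantities follow from the two-time correlation and the equilibrium relaxation function alone. Material time has previously been related to distance in configuration space [17]. Equation (11) is instead a shortest path through the measured correlation matrix. We consider a compact time window with $t>0$.

**Result 4 (recovery of the clock and complete test).**

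*(a) Suppose that $H=\Phi(\xi_2-\xi_1)+Q$, where $\xi$ is continuous and nondecreasing and $0\le Q\le L(t_2-t_1)^p$ for some $p>1$. Then $\ell(t_1,t_2)=\xi_2-\xi_1$ and $Y=Q$. This includes every Lipschitz homogeneous deformation, for Gaussian or non-Gaussian resolution.*

*(b) For Gaussian resolution, $H$ can arise from a co-moving material time and a Lipschitz homogeneous deformation if and only if:*

1. *$\ell$ is continuous and additive, $\ell_{13}=\ell_{12}+\ell_{23}$;*
2. *$Y_{12}\le L(t_2-t_1)^2$ for some constant $L$;*
3. *for every finite set of times $t_0,\dots,t_N$, the matrix $\tfrac12(Y_{0i}+Y_{0j}-Y_{ij})$ is positive semidefinite and has rank at most three.*

*The clock is then unique up to an additive constant.*

For the shape-preserving deformation of Eq. (5), the rank is one, and

$$\sqrt{Y_{13}}=\sqrt{Y_{12}}+\sqrt{Y_{23}},\qquad \sqrt{Y_{12}}=\frac{|\varepsilon(t_2)-\varepsilon(t_1)|}{\varepsilon_*}. \tag{12}$$

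If $\varepsilon$ is known from diffraction, no limit of fine partitions is needed. The corrected correlation

$$(g_2-1)\exp\big\{k\,[\varepsilon(t_2)-\varepsilon(t_1)]^2\big\} \tag{13}$$

obeys equilibrium material-time scaling for exactly one constant, $k=\varepsilon_*^{-2}$.

The test can reject the deformation hypothesis. Suppose that an intrinsic process adds a term proportional to $(t_2-t_1)^p$ with $1<p<2$, as in theories with exponent $3/2$ [10,11]. Part (a) still recovers the clock, but condition 2 fails. For equally spaced times, $\sqrt{Y_{13}}/(\sqrt{Y_{12}}+\sqrt{Y_{23}})=2^{p/2-1}$, which is 0.84 for $p=3/2$ instead of 1.

Finally, volume relaxation is not uniform on the nanometer scale, and its elastic fields contribute to $H_0$. Let the local volume strain have one sign, magnitude at most $e_{\max}$, and correlation length $\lambda$. In an isotropic elastic continuum, the resulting non-affine displacement $\mathbf U$ obeys

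$$\langle(\mathbf q\cdot\mathbf U)^2\rangle\le q^2\lambda^2e_{\max}\,|\varepsilon(t_2)-\varepsilon(t_1)| . \tag{14}$$

For $\lambda=1$ nm, $e_{\max}=0.1$ and a strain of $1.5\times10^{-4}$, the right side is 0.01. Within this model, the net volume change dephases the speckles mainly through its macroscopic part. Equation (14) does not restrict shear events or volume changes of alternating sign.

## Discussion

Reference [6] established, for one alloy and jumps of at least 4 K, that TNM aging of the structure can coexist with a violation of the triangular relation. Results 1–3 make this coexistence a general and quantitative statement. The violation is generic for arbitrary dynamics, and it is unavoidable under Eq. (5), for every nonzero jump. Consequently, a violation in the measured $g_2$ does not by itself show that the co-moving dynamics lacks a material time. Result 4 supplies the criterion needed to address that question.

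The effect is absent from simulations at constant volume. It is also absent when the wave vectors follow a changing simulation box, since these are co-moving by construction. This is one concrete difference between the experiment and the simulations discussed in Ref. [6].

Varying the beam size is not a reliable control. For free dilation, the decorrelation strain is close to $2\sigma_E$, where $\sigma_E$ is the relative rms bandwidth, and only about 5% of $\varepsilon_*^2$ comes from other sources. This reflects the known equivalence of a dilation and a change of wavelength [16]. Changing the bandwidth probes dilation, and changing the sample thickness probes rotation. In both cases, $H_0$ is unaffected as long as the bulk dynamics is the same.

We have not reanalyzed the data of Ref. [6], and we do not claim that deformation explains them. By Eq. (10), the reported acceleration requires either a deformation larger than that of a flat ribbon or an intrinsic process. Equations (8) and (11)–(13) can be applied to the archived measurements. A failure of Result 4(b), at a resolution known to be near Gaussian, would exclude every combination of a material time with a homogeneous deformation. A success would establish consistency only, because an exactly ballistic intrinsic process can have the same form. The dependence on resolution would then separate the two.

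In summary, volume relaxation generically breaks the triangular relation of speckle correlations. When the microscopic material time is exact, the violation has a fixed sign, decays monotonically with age and is bounded by the remaining strain. The underlying clock is still uniquely determined by the measured correlations.

## Data availability

No experimental or simulation data were generated.

## Materials and Methods

### Speckle correlation of a deforming sample

Write the atomic positions as $(\mathbf 1+\mathsf D)\mathbf x$. We make three assumptions:

- The density fluctuations $\delta\rho(\mathbf x,t)$ at two times are jointly statistically homogeneous. Their cross-spectrum is $S_{12}$, and their correlation length is much smaller than the beam.
- The scattered field is a circular Gaussian variable, as in the Siegert relation.
- Strain and rigid displacement change the illuminated region negligibly.

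With the illumination amplitude $P$ normalized by $\int|P|^2=1$, the field is

$$E(\mathbf k,t)=\int P(\mathbf x)\,\delta\rho(\mathbf x,t)\,e^{-i[(\mathbf 1+\mathsf D)^T\mathbf k]\cdot\mathbf x}\,d^3x .$$

Let $\hat\pi$ be the Fourier transform of $|P|^2$. For small offsets $\mathbf p_1,\mathbf p_2$, and to leading order in the strain and in the ratio of correlation length to beam size,

$$\langle E^*(\mathbf q+\mathbf p_1,t_1)\,E(\mathbf q+\mathbf p_2,t_2)\rangle=S_{12}(\mathbf q)\,\hat\pi(\boldsymbol\delta+\mathbf p_2-\mathbf p_1).$$

A pixel records $\int K(\mathbf p)|E(\mathbf q+\mathbf p,t)|^2d^3p$. The probability density $K$ accounts for pixel size, bandwidth and divergence. Gaussian factorization gives $g_2-1=|f|^2V(\boldsymbol\delta)$, where $f=S_{12}/\sqrt{S_{11}S_{22}}$ and

$$V(\boldsymbol\delta)=\iint K(\mathbf p_1)K(\mathbf p_2)\,|\hat\pi(\boldsymbol\delta+\mathbf p_2-\mathbf p_1)|^2\,d^3p_1\,d^3p_2 .$$

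The Cauchy–Schwarz inequality gives $|f|\le1$. Thus $H=H_0+w$ with $w=-\ln[V(\boldsymbol\delta)/V(0)]$.

The Fourier transform of $V$ is the autocorrelation of $|P|^2$ multiplied by $|\hat K|^2$. It is nonnegative and has finite second moments. Therefore $V/V(0)$ is the characteristic function of a symmetric probability density. For any such instrument, $w\ge0$, and near the origin $w$ is strictly convex and $O(|\boldsymbol\delta|^2)$.

If $|P|^2$ and $K$ are Gaussian with covariances $\Gamma$ and $\Sigma_K$, then $|\hat\pi(\mathbf k)|^2=e^{-\mathbf k^T\Gamma\mathbf k}$. The Gaussian integral yields Eq. (2), with

$$\Sigma=\Gamma^{-1}+4\Sigma_K,\qquad V(0)=\det(\Gamma\Sigma)^{-1/2}.$$

### Minimum decorrelation

For three azimuths spaced by $120^\circ$, we have $\sum_j\mathbf e_j=0$ and $\sum_j\mathbf e_j\mathbf e_j^T=\tfrac32(\mathbf 1-\hat{\mathbf z}\hat{\mathbf z}^T)$. Hence $\sum_j\mathbf n_j\mathbf q_j^T=3\cdot\mathbf 1$. Writing $\Delta$ for the change between $t_1$ and $t_2$,

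$$\tfrac13\sum_j\mathbf n_j\cdot\boldsymbol\delta_j=\tfrac13\operatorname{tr}\Big(\Delta\mathsf D\sum_j\mathbf n_j\mathbf q_j^T\Big)=\operatorname{tr}\Delta\mathsf D=3\Delta\varepsilon .$$

At least one azimuth therefore has $|\mathbf n\cdot\boldsymbol\delta|\ge3|\Delta\varepsilon|$. The Cauchy–Schwarz inequality,

$$(\mathbf n\cdot\boldsymbol\delta)^2\le(\mathbf n^T\Sigma\mathbf n)(\boldsymbol\delta^T\Sigma^{-1}\boldsymbol\delta),$$

gives Eq. (3).

For an axisymmetric deformation, $\mathbf n\cdot\boldsymbol\delta$ is independent of azimuth and equals $3\Delta\varepsilon$. Its three parameters are the in-plane strain, the axial strain and the rotation about $z$. They can produce any $\boldsymbol\delta$, including $\boldsymbol\delta\propto\Sigma\mathbf n$, for which the bound on $w$ is attained. This proves Result 1.

### Uniqueness of the clock

**Lemma.** *Let $\xi$ and $\tilde\xi$ be continuous and nondecreasing on a compact interval. If $|\Phi(\Delta\tilde\xi)-\Phi(\Delta\xi)|\le L(\Delta t)^p$ for all pairs of times, with $p>1$, then $\tilde\xi-\xi$ is constant.*

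Let $X$ bound the increments of both clocks, and put $m=\Phi(X+1)-\Phi(X)>0$. Concavity gives $|\Phi(a)-\Phi(b)|\ge m|a-b|$ on $[0,X]$. Thus $|\Delta\tilde\xi-\Delta\xi|\le L(\Delta t)^p/m$. Summing over a partition of $[t,t']$ with mesh $h$ bounds the change of $\tilde\xi-\xi$ by $Lh^{p-1}(t'-t)/m$. This tends to zero with $h$, which proves the lemma.

To prove Result 2, suppose that $H_{13}=\mathcal F(H_{12},H_{23})$ with continuous $\mathcal F$. Since $\mathsf D$ converges, $w$ vanishes at late times. Taking $t_1\to\infty$ at fixed lags gives

$$\mathcal F(\Phi(a),\Phi(b))=\Phi(a+b)\qquad\text{for all }a,b>0. \tag{15}$$

Hence $\Phi^{-1}(H)$ is additive, and $H=\Phi(\Delta\xi)$ for a continuous nondecreasing clock. This step is the standard one of Refs. [3,4].

If the triangular relation also holds at a resolution $\Sigma'$, with clock $\tilde\xi$, then Eq. (2) gives

$$\Phi(\Delta\tilde\xi)-\Phi(\Delta\xi)=\boldsymbol\delta^T(\Sigma'^{-1}-\Sigma^{-1})\boldsymbol\delta .$$

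The right side is $O(\Delta t^2)$ on compact windows, so by the lemma it vanishes identically. Fix a pair of times with $\boldsymbol\delta\ne0$. All inverse resolution matrices for which Eq. (1) holds share one value of $\boldsymbol\delta^T\Sigma^{-1}\boldsymbol\delta$. They therefore lie in a hyperplane, which has measure zero. If $\Sigma'-\Sigma$ is definite, so is $\Sigma'^{-1}-\Sigma^{-1}$, and the two values cannot agree. This proves Result 2.

The uniqueness of $k$ in Eq. (13) follows in the same way. The corrected exponent is $\Phi(\Delta\xi)+(\varepsilon_*^{-2}-k)(\Delta\varepsilon)^2$. By the lemma, it equals $\Phi(\Delta\tilde\xi)$ for some clock only if the second term vanishes.

### Triangular relation during TNM aging

Consider a monotone temperature ramp that ends at $\xi=0$. The TNM fictive temperature satisfies $T_f-T_\infty=-\Delta T\,r(\xi)$, with

$$r(\xi)=\int M(\xi-\xi')\,\frac{dT(\xi')}{\Delta T}.$$

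The integral is over a probability measure on $\xi'\le0$. Since $M$ is strictly convex and decreases to zero for $0<\beta\le1$, so does $r$. A linear relation between strain and $T_f$ gives Eq. (4).

Put $a=\xi_2-\xi_1$, $b=\xi_3-\xi_2$ and

$$B(a,b)=\Phi(a)+\Phi(b)-\Phi(a+b).$$

By concavity, $B$ is nondecreasing in each argument. Equation (5) gives $H_{12}=\Phi(a)+u^2$, $H_{23}=\Phi(b)+v^2$ and

$$H_{13}=\Phi(a+b)+(u+v)^2=H_{12}+H_{23}+2uv-B(a,b). \tag{16}$$

*Bounds.* Let $\bar a=\Phi^{-1}(H_{12})\ge a$ and $\bar b=\Phi^{-1}(H_{23})\ge b$. By Eq. (15), the equilibrium prediction is

$$H_{13}^{\rm eq}=\Phi(\bar a+\bar b)=H_{12}+H_{23}-B(\bar a,\bar b).$$

Since $B(\bar a,\bar b)\ge B(a,b)$, we obtain $H_{13}-H_{13}^{\rm eq}\ge2uv$. Since $\Phi(\bar a+\bar b)\ge\Phi(a+b)$, we obtain $H_{13}-H_{13}^{\rm eq}\le(u+v)^2$. These are the bounds in Eq. (6).

*Age dependence.* Fix $H_{12},H_{23}>0$. The function

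$$\Phi(a)+\kappa^2[r(\xi_1)-r(\xi_1+a)]^2$$

increases strictly from zero to infinity with $a$. By strict convexity of $r$, it decreases strictly with $\xi_1$. The value of $a$ at which it equals $H_{12}$ is therefore unique and increases strictly with $\xi_1$. Consequently $u=[H_{12}-\Phi(a)]^{1/2}$ decreases strictly.

Because $\xi_2=\xi_1+a$ also increases, the same argument shows that $b$ increases and $v$ decreases. In Eq. (16), $2uv$ then decreases strictly and $B$ does not decrease. Thus $H_{13}$ decreases strictly with age, and $C_{13}$ increases. The limit is $C_{13}^{\rm eq}$, because $u+v\le\kappa r(\xi_1)\to0$.

Any time window contains two triplets of different age with the same sufficiently small $H_{12}$ and $H_{23}$. Their values of $H_{13}$ differ, so no $F$ exists. This proves Result 3.

For non-Gaussian resolution, replace $u^2$ by the value $w(u)$ of the dephasing term along the drift direction. Then $2uv$ becomes $w(u+v)-w(u)-w(v)$. This is positive and strictly increasing in $u$ and $v$ wherever $w$ is strictly convex. The proof therefore carries over to any instrument when the total drift is small enough.

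### Recovery of the material time

For one step of a partition, put $\eta_i=\Phi^{-1}[H(t_i,t_{i+1})]$. Since $Q\ge0$, we have $\eta_i\ge\Delta\xi_i$. Every partition sum is thus an upper bound on $\xi(t')-\xi(t)$.

Let $\eta_{\max}$ be the largest $\eta_i$, and let $\Phi'$ denote the left derivative. Concavity gives $Q_i\ge\Phi'(\eta_{\max})(\eta_i-\Delta\xi_i)$. For a partition of mesh $h$, it follows that

$$0\le\sum_i\eta_i-[\xi(t')-\xi(t)]\le\frac{L\,h^{p-1}(t'-t)}{\Phi'(\eta_{\max})}. \tag{17}$$

As $h\to0$, $\eta_{\max}$ stays bounded, so the denominator stays bounded away from zero. This proves Result 4(a). For $\Phi=2\xi^\beta$, a Lipschitz clock and $p=2$, we have $\eta_{\max}=O(h)$, and the error is $O(h^{2-\beta})$.

For part (b) we use Schoenberg's theorem [18]. A symmetric array $Y_{ij}$ with zero diagonal equals $|\mathbf z_i-\mathbf z_j|^2$ for points in $\mathbb R^d$ if and only if $\tfrac12(Y_{0i}+Y_{0j}-Y_{ij})$ is positive semidefinite with rank at most $d$.

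If the co-moving dynamics has a material time, part (a) gives $\ell=\Delta\xi$ and

$$Y_{12}=|\mathbf z(t_2)-\mathbf z(t_1)|^2,\qquad \mathbf z=\Sigma^{-1/2}\mathsf D^T\mathbf q .$$

Conditions 1–3 follow.

Conversely, condition 1 defines a continuous nondecreasing clock with $\Delta\xi=\ell$. Fix $t_0$. By condition 3, the kernel $\tfrac12(Y_{0i}+Y_{0j}-Y_{ij})$ is the Gram kernel of vectors $\mathbf z(t)$ in a Hilbert space. No four of these vectors are independent, so they lie in $\mathbb R^3$. Condition 2 makes $\mathbf z$ Lipschitz. The deformation $\mathsf D=\mathbf q\,(\Sigma^{1/2}\mathbf z)^T/q^2$ then gives $w=Y$ and reproduces $H$. Uniqueness of the clock follows from part (a).

### Non-uniform volume relaxation

Let $e(\mathbf x)$ be the stress-free volume strain accumulated between two times. Take it to be statistically homogeneous and isotropic, with mean $3\Delta\varepsilon$ and normalized correlation function $c(x)$. Define $\lambda^2=\int_0^\infty x\,c(x)\,dx$.

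In an infinite isotropic elastic medium, the fluctuations of $e$ produce the displacement [19]

$$\hat{\mathbf U}(\mathbf k)=-i\chi\,\frac{\mathbf k}{k^2}\,\hat e(\mathbf k),\qquad \chi=\frac{1+\nu}{3(1-\nu)}\le1,$$

where $\nu$ is Poisson's ratio. Since $1/k^2$ is the Fourier transform of $1/(4\pi x)$,

$$\langle(\mathbf q\cdot\mathbf U)^2\rangle=\frac{\chi^2q^2}{3}\operatorname{Var}(e)\int\frac{c(x)}{4\pi x}\,d^3x=\frac{\chi^2q^2\lambda^2}{3}\operatorname{Var}(e).$$

If $e$ has one sign, then $\operatorname{Var}(e)\le e_{\max}\langle|e|\rangle=3e_{\max}|\Delta\varepsilon|$. This gives Eq. (14). The associated dephasing factor satisfies $|\langle e^{i\mathbf q\cdot\mathbf U}\rangle|\ge1-\tfrac12\langle(\mathbf q\cdot\mathbf U)^2\rangle$.

### Instrumental estimates

From Ref. [6] we take $q=2.61$ Å$^{-1}$, an energy of 15.875 keV, a beam of $7.8\times3.9$ μm², a thickness of 10 μm and a detector distance of 4.96 m. The Bragg angle is $\theta=9.3^\circ$.

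The remaining inputs are our assumptions. The beam sizes are full widths at half maximum, with the larger one in the scattering plane. The ribbon is normal to the beam, and the pixel size is 75 μm. The relative bandwidth has a full width of $1.4\times10^{-4}$, typical of Si(111), so that $\sigma_E=5.9\times10^{-5}$. Slab and pixel profiles are replaced by Gaussians of equal variance.

Then $\Gamma=\operatorname{diag}(11.0,\,2.74,\,8.33)$ μm². The bandwidth contributes $4\sigma_E^2q^2=9.62$ μm$^{-2}$ to $\Sigma$ along $\mathbf q$. The pixel contributes 0.493 μm$^{-2}$ along each detector axis. In the basis $(\cos\theta,0,-\sin\theta)$, $(\sin\theta,0,\cos\theta)$, $\hat{\mathbf y}$, whose first vector is parallel to $\mathbf q$,

$$\Sigma\approx\begin{pmatrix}10.2&-0.084&0\\-0.084&0.132&0\\0&0&0.858\end{pmatrix}\ \mu\mathrm m^{-2}.$$

Table I follows from Eqs. (3) and (5). A rotation by $\omega$ about $\hat{\mathbf y}$ gives a drift of magnitude $\omega q$ along the second basis vector, so that $w=(\omega/14\,\mu\mathrm{rad})^2$.

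This matrix predicts a contrast of 0.06, whereas the correlations analyzed in Ref. [6] extend to $g_2-1=0.023$. We have neglected the vibrational plateau and finite transverse coherence, both of which lower the contrast. The latter also raises $\varepsilon_*$. The numerical values are therefore estimates, and none of Results 1–4 depends on them.
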